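\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title[Optimal range for the Schr\"odinger-Debye system]{The Optimal Sobolev Range for the Schr\"odinger-Debye System in Dimensions Two and Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all the pairs $(s,\ell)$ for which the Schr\"odinger-Debye system in dimensions $N=2,3$ has a locally Lipschitz flow on $H^s\times H^\ell$. They are given by $s\ge-\frac14$ and $\max\{-\frac12,s-2\}\le\ell\le\min\{2s+\frac12,s+2\}$, with two corners removed when $N=3$. For these pairs the flow is real analytic, and for all others it is not even locally uniformly continuous. In the critical case $N=2$, for both signs of the coupling, all solutions in this range are global if $s\ge0$. If $s<0$, they are global for a dense $G_\delta$ set of data, which includes large data of logarithmically divergent mass. This improves the local and the global theorems of Corcho, Oliveira and Silva.
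\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The subject of this paper is the Initial Value Problem (IVP)
\begin{equation}\label{SD}
\begin{cases}
iu_t+\frac12\Delta u=uv, & t\ge0,\ x\in\R^N\ (N=2,3),\\
\mu v_t+v=\lambda|u|^2, & \mu>0,\ \lambda=\pm1,\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),
\end{cases}
\end{equation}
known as the Schr\"odinger-Debye system. In nonlinear optics, the complex function $u$ is the envelope of a light wave, and the real function $v$ is the change that it induces in the refractive index, with response time $\mu$. Setting $\mu=0$ gives the cubic Schr\"odinger equation, which is $L^2$-critical for $N=2$. As for that equation, $\lambda=-1$ is called focusing and $\lambda=1$ defocusing.

Regular solutions conserve the mass $\|u(t)\|_{L^2}^2$. The second equation can be integrated, which gives
\begin{equation}\label{vformula}
v(t)=e^{-t/\mu}v_0+\frac\lambda\mu\int_0^te^{-(t-t')/\mu}|u(t')|^2\,dt'.
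\end{equation}
We first recall what is known about \eqref{SD} and then describe our results.

\subsection{Overview of earlier results}

The local theory began with Bid\'egaray \cite{B1,B2} and with Corcho and Linares \cite{CL}. On the line, Corcho and Matheus \cite{CM} proved local well-posedness in $H^s\times H^\ell$ for $s>-\frac14$ and $|s|-\frac12\le\ell<\min\{s+\frac12,2s+\frac12\}$, and global well-posedness for $-\frac3{14}<s=\ell\le0$. In dimensions two and three, the widest local result that we know of is in \cite{COS}.

\begin{theorem}[\emph{Corcho-Oliveira-Silva, 2013}]\label{thm-COS}
For $N=2,3$, the IVP \eqref{SD} is locally well-posed in $H^s\times H^\ell$, with a locally Lipschitz flow, whenever
\begin{equation}\label{old}
\max\{0,s-1\}\le\ell\le\min\{2s,s+1\}.
\end{equation}
For $N=2$ and $(s,\ell)=(1,0)$, all solutions are global.
\end{theorem}

Global existence in $L^2\times L^2$ is discussed in \cite{CL} and \cite[Section 4.1]{COS}. For $N=2$, Carvajal and Gamboa \cite{CG} extended the global statement to $H^1\times H^1$, and to small data in $H^s\times L^2$ with $\frac23<s<1$; see the account in \cite{CS}. Corcho and Ferreira \cite{CF} constructed small global solutions of infinite mass in weak Lebesgue spaces, and Correia and Oliveira \cite{CO} studied scattering for small data.

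\subsection{New results in dimensions $\boldsymbol{N=2,3}$}

Let
\begin{equation}\label{range}
\begin{split}
\cR_2&=\Bigl\{(s,\ell):\ s\ge-\tfrac14,\quad \max\{-\tfrac12,s-2\}\le\ell\le\min\{2s+\tfrac12,s+2\}\Bigr\},\\
\cR_3&=\cR_2\setminus\bigl\{(\tfrac32,-\tfrac12),\ (\tfrac32,\tfrac72)\bigr\}
\end{split}
\end{equation}
(see Figure \ref{fig}). We prove the following, for all $\mu>0$ and both signs of $\lambda$.
\begin{itemize}
\item The IVP \eqref{SD} is locally well-posed in $H^s\times H^\ell$, with a locally Lipschitz flow, \emph{if and only if} $(s,\ell)\in\cR_N$ (Theorems \ref{thm-local} and \ref{thm-ill}). The lifespan of a solution does not depend on $(s,\ell)$.
\item For $N=2$, it is globally well-posed for every $(s,\ell)\in\cR_2$ with $s\ge0$ (Theorem \ref{thm-global}). The range of global well-posedness for data of finite mass is thus completely determined.
\item For $N=2$ and $s<0$, the solution is global for generic data, and under an explicit condition which allows large data of infinite mass (Theorem \ref{thm-global}). We do not know whether it is global for all data.
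\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[cyan!25] (4.5,2.5)--(1.5,-0.5)--(-0.25,-0.5)--(-0.25,0)--(1.5,3.5)--(2.5,4.5)--(4.5,4.5)--cycle;
\fill[cyan!65] (4.5,3.5)--(1,0)--(0,0)--(1,2)--(3.5,4.5)--(4.5,4.5)--cycle;
\draw[thick] (4.5,2.5)--(1.5,-0.5)--(-0.25,-0.5)--(-0.25,0)--(1.5,3.5)--(2.5,4.5);
\draw[->] (-1.5,0)--(5,0) node[below]{$s$};
\draw[->] (0,-1)--(0,4.8) node[left]{$\ell$};
\filldraw[fill=white] (1.5,-0.5) circle (2.2pt) node[below right]{\small$(\frac32,-\frac12)$};
\filldraw[fill=white] (1.5,3.5) circle (2.2pt) node[above left]{\small$(\frac32,\frac72)$};
\node[below left] at (-0.25,-0.5) {\small$(-\frac14,-\frac12)$};
\node[above left] at (-0.25,0) {\small$(-\frac14,0)$};
\end{tikzpicture}
\caption{The closed region $\cR_2$ and, in a darker shade, the region \eqref{old}. The two marked corners do not belong to $\cR_3$.}\label{fig}
\end{figure}

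We treat the two terms of \eqref{vformula} separately. The integral is controlled by the norm of $u$ in $L^4_xL^2_t$, in which the Schr\"odinger group gains a quarter of a derivative. The first term is rough in $x$ but smooth in $t$, so a Fourier transform in time turns it into a stationary perturbation.

Several of our tools come from earlier work. The use of $L^p_xL^2_t$ norms, obtained from the resolvent bounds of Kenig, Ruiz and Sogge \cite{KRS}, to handle time-dependent potentials is due to Ruiz and Vega \cite{RV}. Resolvent bounds in sums and intersections of Sobolev spaces appear in \cite{IS}. Candy, Herr and Nakanishi \cite{CHN} used weights in the temporal frequency to find the optimal range for the Zakharov system in dimensions $N\ge4$, a range which also lacks two corners. Our global argument combines Bourgain's splitting of the data \cite{Bo} with a doubling-time iteration as in \cite{CHT}.

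\section{\textbf{Local well-posedness in dimensions $\boldsymbol{N=2,3}$}}\label{S-local}

Passing to $\bigl(\mu^{1/2}u(\mu^{1/2}x,\mu t),\ \mu v(\mu^{1/2}x,\mu t)\bigr)$, we assume from now on that $\mu=1$. Put $\cL=i\partial_t+\frac12\Delta$ and $S(t)=e^{it\Delta/2}$. Then \eqref{SD} is the case $\delta=1$ of
\begin{equation}\label{SDd}
\cL u=vu,\qquad v=e^{-\delta t}v_0+\lambda B(u,u),\qquad B(u,w)(t):=\int_0^te^{-\delta(t-t')}u(t')\overline{w(t')}\,dt'.
\end{equation}
For $0<\rho\le1$ let $f^\rho(x,t)=\rho^2f(\rho x,\rho^2t)$. If $(u,v)$ solves \eqref{SD}, then $(u^\rho,v^\rho)$ solves \eqref{SDd} with $\delta=\rho^2$. All our estimates are uniform in $\delta\in(0,1]$.

Fix an even $\psi\in C_c^\infty(\R)$ supported in $[-2,2]$, with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. Let $P_{\le k}=\psi(2^{-k}|D_x|)$ and $Q_{\le k}=\psi(4^{-k}D_t)$ for $k\ge0$, and let both be zero for $k<0$. Set $P_k=P_{\le k}-P_{\le k-1}$ and $Q_k=Q_{\le k}-Q_{\le k-1}$. We write $\widehat f(\xi)$ for the unitary Fourier transform in $x$, $\widetilde u(\tau)$ for the one in $t$, and $\|\cdot\|_p$ for the norm of $L^p(\R^N)$. We put $\lan\tau\ran=1+|\tau|$ and
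\[
\kappa=\kappa(\tau)=\lan\tau\ran^{1/2}.
\]
Let $E_\kappa$ be the space $H^1+W^{1,4}$ with the norm
\[
\|f\|_{E_\kappa}=\inf_{f=f_1+f_2}\Bigl(\kappa\|f_1\|_2+\|\nabla f_1\|_2+\kappa^{1/4}\|f_2\|_4+\kappa^{-3/4}\|\nabla f_2\|_4\Bigr),
\]
and let $E_\kappa^*$ be its dual. For functions on $\R^N\times\R$ define
\begin{gather*}
\|u\|_{Z^s}^2=\int\kappa^{2s}\|\widetilde u(\tau)\|_{E_\kappa}^2\,d\tau,\qquad
\|F\|_{Z^s_*}^2=\int\kappa^{2s}\|\widetilde F(\tau)\|_{E^*_\kappa}^2\,d\tau,\\
\|u\|_{\cC^s}^2=\sum_{k\ge0}4^{ks}\|P_ku\|_{L^\infty_tL^2_x}^2 .
\end{gather*}
In $\cC^s$ we require each $P_ku$ to be continuous in time, so that $\cC^s\subset C(\R;H^s)$. The spaces for the solution and for the forcing term are
\[
\cX^s=Z^s\cap\cC^s,\qquad
\cY^s=\begin{cases}Z^s_*&\text{if }s<1,\\ Z^s_*\cap\cC^{s-2}&\text{if }s\ge1.\end{cases}
\]
We denote by $\cX^s_T$ the space of restrictions to $[0,T]$, with the quotient norm.

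A \emph{solution} on $[0,T]$, with data in $H^{-1/4}\times H^{-1/2}$, is a pair $(u,v)$ such that $u\in\cX_T^{-1/4}$, $u(0)=u_0$, and \eqref{SDd} holds for $0<t<T$ in the sense of distributions. The products are defined by Propositions \ref{p-pot} and \ref{p-cubic} below. This notion does not depend on $(s,\ell)$.

\begin{theorem}\label{thm-local}
Let $N=2,3$ and $(s,\ell)\in\cR_N$. For every $(u_0,v_0)\in H^s\times H^\ell$, the IVP \eqref{SD} has a unique maximal solution, defined on an interval $[0,T^*)$ with $T^*>0$. For every $T<T^*$:
\begin{enumerate}
\item[(i)] $u\in\cX^s_T$;
\item[(ii)] $(u,v)\in C([0,T];H^s\times H^\ell)$;
\item[(iii)] the solution map is defined and real analytic from a neighborhood of $(u_0,v_0)$ in $H^s\times H^\ell$ into $C([0,T];H^s\times H^\ell)$.
\end{enumerate}
Unless $(N,\ell)=(3,-\frac12)$, the time $T^*$ has a positive lower bound depending only on $\|u_0\|_{H^s}+\|v_0\|_{H^\ell}$.
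\end{theorem}

\subsection{Preliminary Estimates}

The Gagliardo-Nirenberg inequality, the definition of $E_\kappa$ and duality give
\begin{align}
\|f\|_4&\lesssim\kappa^{-1/4}\|f\|_{E_\kappa},& \|F\|_{E^*_\kappa}&\lesssim\kappa^{-1/4}\|F\|_{4/3},\label{E1}\\
\|f\|_{E_\kappa}&\lesssim\|(\kappa^2-\Delta)^{1/2}f\|_2,& \|(\kappa^2-\Delta)^{-1/2}F\|_2&\lesssim\|F\|_{E^*_\kappa},\label{E2}\\
\|\Pi f\|_{E_\kappa}&\lesssim\kappa^{1/4}\|f\|_4,& \|\Pi F\|_{4/3}&\lesssim\kappa^{1/4}\|F\|_{E^*_\kappa}.\label{E3}
\end{align}
Here $\Pi=\psi(|D_x|/\nu)$ with $\nu\lesssim\kappa$, or $\Pi=P_k$ with $2^k\lesssim\kappa$. By \eqref{E1} and Minkowski's inequality,
\begin{equation}\label{emb}
\|u\|_{L^4_xH^\sigma_t}\lesssim\|u\|_{Z^s},\qquad \|F\|_{Z^s_*}\lesssim\|F\|_{L^{4/3}_xH_t^{\sigma-1/4}},\qquad \sigma=\tfrac s2+\tfrac18 .
\end{equation}
In particular, $\cX^{-1/4}\subset L^4_xL^2_t$, and $L^{4/3}_xL^2_t\subset\cY^s$ for $s\le\frac14$.

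The norms $\kappa^s\|\cdot\|_{E_\kappa}$ at two points $\tau,\tau'$ differ by a factor of at most $\lan\tau-\tau'\ran^{(|s|+1)/2}$, and the same is true for $E^*_\kappa$. By Young's inequality, multiplication by a function of $C_c^\infty(\R_t)$ is therefore bounded on all our spaces. They are also preserved by time translations and by $f\mapsto f^\rho$.

We use the classical product estimate
\begin{equation}\label{prod}
\|fg\|_{H^r}\lesssim\|f\|_{H^a}\|g\|_{H^q}\quad\text{if}\quad a+q>0,\quad r\le\min\{a,q\},\quad r\le a+q-\tfrac N2,
\end{equation}
where at least one of the last two inequalities must be strict. Its proof by paraproducts applies only the H\"older and Bernstein inequalities to dyadic blocks, so it also holds with $\cC$ in place of $H$ (see \cite[Chapter 2]{BCD}). As $N\le3$, it implies
\begin{equation}\label{prod3}
H^a\cdot H^q\subset H^{q-3/4},\qquad H^a\cdot H^a\cdot H^a\subset H^{a-3/2}\qquad(a\ge\tfrac34,\ 0\le q\le a).
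\end{equation}

Dispersion enters only through the uniform Sobolev inequality
\begin{equation}\label{KRS}
\|(-\Delta-z)^{-1}\|_{L^p\to L^{p'}}\lesssim|z|^{-\frac1{N+1}},\qquad p=\tfrac{2(N+1)}{N+3},\quad z\in\mathbb C\setminus[0,\infty),
\end{equation}
of \cite{KRS}; see \cite{Fr} for this form and for $N=2$. Let $R(\tau)=(\frac12\Delta-\tau+i)^{-1}$.

\begin{lemma}\label{l-res}
The operators $R(\tau):E^*_\kappa\to E_\kappa$ and $R(\tau):L^2\to E_\kappa$ are bounded uniformly in $\tau\in\R$.
\end{lemma}

\begin{proof}
We have $\|R(\tau)\|_{L^{4/3}\to L^4}\lesssim\kappa^{-1/2}$. For $N=3$ this is \eqref{KRS}. For $N=2$ it follows by interpolating \eqref{KRS}, with weight $\frac34$, with $\|R(\tau)\|_{L^2\to L^2}\le1$. Let $\Pi=\psi(|D_x|/4\kappa)$. By \eqref{E3}, $\Pi R(\tau)\Pi$ is uniformly bounded from $E_\kappa^*$ to $E_\kappa$. So is $(1-\Pi^2)R(\tau)$, by \eqref{E2}, because its symbol is $O((\kappa^2+|\xi|^2)^{-1})$. The second claim follows from the first and the identity $R-R^*=-2iRR^*$.
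\end{proof}

Define $\cG$ by $\widetilde{\cG F}(\tau)=R(\tau)\widetilde F(\tau)$, so that $(\cL+i)\cG F=F$. Put
\begin{equation}\label{defD}
\cD F=\psi(t)\bigl(e^tw(t)-S(t)w(0)\bigr),\qquad w=\cG(e^{-t}\psi F).
\end{equation}
Then $\cD F(0)=0$ and $\cL\cD F=F$ for $|t|<1$. On this interval, $\cD F$ is thus the Duhamel integral of $F$.

\begin{lemma}\label{l-lin}
For $s\ge-\frac14$,
\[
\|\psi S(t)f\|_{\cX^s}\lesssim\|f\|_{H^s},\qquad \|\cG F\|_{\cX^s}+\|\cD F\|_{\cX^s}\lesssim\|F\|_{\cY^s}.
\]
\end{lemma}

\begin{proof}
We have $\psi Sf=\cG(\chi Sf)$ with $\chi=i(\psi+\psi')$. By Lemma \ref{l-res},
\[
\|\psi Sf\|_{Z^s}^2\lesssim\iint\lan\tau\ran^s\,|\widetilde\chi(\tau+\tfrac12|\xi|^2)|^2\,|\widehat f(\xi)|^2\,d\xi\,d\tau\lesssim\|f\|_{H^s}^2,
\]
and the bound in $\cC^s$ is clear. The same lemma gives $\|\cG F\|_{Z^s}\lesssim\|F\|_{Z^s_*}$. It remains to bound $\cG F$ in $\cC^s$, since the estimate for $\cD$ then follows from \eqref{defD}.

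Let $a_m=\|Q_mF\|_{Z^0_*}$, so that $\sum4^{ms}a_m^2\lesssim\|F\|^2_{Z^s_*}$. Let $G=P_kQ_mF$ and $w=\cG G$. Both belong to $H^\infty(\R^{N+1})$. We claim that
\begin{equation}\label{trace}
\|w\|_{L^\infty_tL^2_x}\lesssim\min\bigl\{2^{m-k},\,2^{3(k-m)/4}\bigr\}\,a_m .
\end{equation}
If $|k-m|\ge5$, the symbol of $\cG$ is $O(4^{-\max\{k,m\}})$ on the Fourier support of $G$. Bernstein's inequality in $t$ then gives
\[
\|w\|_{L^\infty_tL^2_x}\lesssim2^m4^{-\max\{k,m\}}\|G\|_{L^2_{x,t}}.
\]
For $m<k$ we have $\|G\|_{L^2_{x,t}}\lesssim2^ka_m$ by \eqref{E2}. For $m>k$ we have $\|G\|_{L^2_{x,t}}\lesssim2^{3k/4}2^{m/4}a_m$ by \eqref{E3} and Bernstein's inequality in $x$. This proves \eqref{trace} in these cases.

If $|k-m|<5$, we integrate $\frac d{dt}\|w\|_2^2=2\operatorname{Im}\lan G,w\ran-2\|w\|_2^2$ to get
\[
\|w(t_0)\|_2^2\le2\Bigl|\int\lan G,\mathbf 1_{t<t_0}w\ran\,dt\Bigr|\lesssim\|\widetilde G\|_{L^2_\tau L^{4/3}_x}\|\widetilde w\|_{L^2_\tau L^4_x}\lesssim2^{m/4}a_m\cdot2^{-m/4}a_m .
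\]
The second inequality uses Plancherel's theorem and the boundedness of the Hilbert transform on $L^2(\R;L^4)$ \cite{BCP}. The third uses \eqref{E1}, \eqref{E3} and Lemma \ref{l-res}. Hence \eqref{trace} holds.

For $s<1$ we conclude by Schur's test. For $s\ge1$, Schur's test still applies to the terms with $m>k-5$. For the other terms we use
\[
\|P_kQ_{\le k-5}\cG F\|_{L^\infty_tL^2_x}\lesssim4^{-k}\|P_kF\|_{L^\infty_tL^2_x}.
\]
This holds because $4^k\cG$, smoothly localized to $|\xi|\sim2^k$ and $|\tau|\le|\xi|^2/4$, has a kernel bounded in $L^1(\R^{N+1})$ uniformly in $k$, as one sees by parabolic rescaling.
\end{proof}

\subsection{Multilinear Estimates}

For $(s,\ell)\in\cR_N$ we put
\[
s'=\max\{-\tfrac14,s-\tfrac14\},\qquad\ell'=\min\{\ell,s'\}.
\]
By \eqref{range}, the pairs $(s,\ell')$ and $(s',\ell')$ also belong to $\cR_N$. Theorem \ref{thm-local} rests on three estimates.

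\begin{proposition}\label{p-pot}
If $(s,\ell)\in\cR_N$ and $\phi=\phi(x)$, then $\|\phi u\|_{\cY^s}\lesssim\|\phi\|_{H^\ell}\|u\|_{\cX^s}$.
\end{proposition}

The product $\phi u$ is defined by continuity from Schwartz functions $\phi$. Its restriction to an open time interval thus depends only on the restriction of $u$.

\begin{proposition}\label{p-cubic}
We have
\begin{equation}\label{cubic0}
\|\psi B(u_1,u_2)u_3\|_{L^{4/3}_xL^2_t}\lesssim\prod_{j=1}^3\|u_j\|_{L^4_xL^2_t}
\end{equation}
and, for $s\ge-\frac14$,
\begin{equation}\label{cubic}
\|\psi B(u_1,u_2)u_3\|_{\cY^s}\lesssim\sum_{i=1}^3\|u_i\|_{\cX^s}\prod_{j\ne i}\|u_j\|_{\cX^{s'}} .
\end{equation}
\end{proposition}

\begin{proposition}\label{p-quad}
Let $(s,\ell)\in\cR_N$ with $\ell>0$. Put $r=\max\{s-\frac78,\ell-2\}$ and $\|u\|_W=\|u\|_{\cX^s}+\|\cL u\|_{L^2_tH^r_x}$. Then
\[
\|B(u,w)\|_{C([-2,2];H^\ell)}\lesssim\|u\|_W\|w\|_W .
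\]
\end{proposition}

\subsection{Proof of Proposition \ref{p-pot}}

We first show that
\begin{equation}\label{stat}
\|fg\|_{H^{1/2}}\lesssim\|f\|_{E_\kappa}\|g\|_{E_\kappa}.
\end{equation}
Let both norms equal one, and take almost optimal decompositions $f=f_1+f_2$ and $g=g_1+g_2$. The term $f_1g_1$ is bounded by \eqref{prod}. By Gagliardo-Nirenberg, $\|g_2\|_\infty\lesssim\kappa^{(N-1)/4}\le\kappa^{1/2}$. Using \eqref{E1} we obtain $\|fg_2\|_2\lesssim\kappa^{-1/2}$ and
\[
\|\nabla(fg_2)\|_2\le\|f\|_4\|\nabla g_2\|_4+\|\nabla f_2\|_4\|g_2\|_4+\|\nabla f_1\|_2\|g_2\|_\infty\lesssim\kappa^{1/2}.
\]
By interpolation, $\|fg_2\|_{H^{1/2}}\lesssim1$. The term $f_2g_1$ is bounded in the same way, and \eqref{stat} follows.

By duality, $\|\phi f\|_{E^*_\kappa}\lesssim\|\phi\|_{H^{-1/2}}\|f\|_{E_\kappa}$. Since $\widetilde{\phi u}=\phi\widetilde u$, this gives the bound in $Z^s_*$. For $s\ge1$, the bound in $\cC^{s-2}$ is \eqref{prod} with $(a,q,r)=(s,\ell,s-2)$. The last two conditions there read $\ell\ge s-2$ and $\ell\ge\frac N2-2$. Both are equalities only when $(N,s,\ell)=(3,\frac32,-\frac12)$, which is excluded. \qed

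\subsection{Proof of Proposition \ref{p-cubic}}

For each $x$,
\begin{equation}\label{Bsup}
\sup_{|t|\le2}|B(u_1,u_2)(x,t)|\lesssim\|u_1(x,\cdot)\|_{L^2_t}\|u_2(x,\cdot)\|_{L^2_t}.
\end{equation}
H\"older's inequality gives \eqref{cubic0}, and then \eqref{emb} gives \eqref{cubic} for $s\le\frac14$.

Let $s>\frac14$, so that $\sigma=\frac s2+\frac18>\frac14$. Fix $x$, write $B=B(u_1,u_2)$, and put
\[
A_\gamma=\|u_1\|_{H^\gamma_t}\|u_2\|_{L^2_t}+\|u_1\|_{L^2_t}\|u_2\|_{H^\gamma_t}\qquad(\gamma\ge0).
\]
For $\theta\in C_c^\infty(\R)$, the Cauchy-Schwarz inequality shows that the Fourier transforms of $\theta u_1\overline{u_2}$ and $\theta B$ are $O(\lan\tau\ran^{-\gamma}A_\gamma)$ and $O(A_0)$, respectively. Repeated use of the identity $(\theta B)'=\theta u_1\overline{u_2}+(\theta'-\delta\theta)B$ then yields
\[
|\widetilde{\psi B}(\tau)|\lesssim\lan\tau\ran^{-1-\gamma}A_\gamma .
\]
Since $\lan\tau_1+\tau_2\ran^{\sigma-1/4}\lesssim\lan\tau_1\ran^{\sigma-1/4}+\lan\tau_1\ran^{-1/4}\lan\tau_2\ran^\sigma$, Young's inequality and the cases $\gamma=\sigma$ and $\gamma=0$ give
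\[
\|\psi Bu_3\|_{H_t^{\sigma-1/4}}\lesssim A_\sigma\|u_3\|_{L^2_t}+A_0\|u_3\|_{H^\sigma_t}.
\]
Taking the $L^{4/3}_x$ norm and using \eqref{emb}, we obtain the bound in $Z^s_*$. Finally, for $s\ge1$, \eqref{prod3} gives
\[
\|\psi Bu_3\|_{\cC^{s-2}}\lesssim\|\psi Bu_3\|_{L^\infty_tH_x^{s-7/4}}\lesssim\prod_j\|u_j\|_{L^\infty_tH_x^{s-1/4}} .
\]
This completes the proof. \qed

\subsection{Proof of Proposition \ref{p-quad}}

Assume $\|u\|_W=\|w\|_W=1$, and note that $\ell>0$ forces $s>-\frac14$. For $z\in\{u,w\}$ write $z_k=P_kz$ and $z_k^e=Q_{\le k-5}z_k$. There is a sequence $(c_k)$ with $\sum c_k^2\lesssim1$ such that
\begin{gather}
\|z_k\|_{L^\infty_tL^2_x}\le2^{-ks}c_k,\qquad\|\cL z_k\|_{L^2_{x,t}}\le2^{-kr}c_k,\qquad\|z_k^e\|_{L^2_{x,t}}\le2^{-k(r+2)}c_k,\label{c1}\\
\|z_k\|_{L^4_xL^2_t}\le2^{-k(s+\frac14)}c_k,\qquad\|z_k\|_{L^\infty_xL^2_t}\le2^{k(\frac12-s)}c_k,\qquad\|\partial_tz_k\|_{L^4_xL^2_t}\le2^{k(\frac74-s)}c_k.\label{c2}
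\end{gather}
Indeed, the last bound in \eqref{c1} holds because the symbol of $\cL$ has size $4^k$ on the Fourier support of $z^e_k$. By Bernstein's inequality for $L^2_t$-valued functions and \eqref{emb},
\[
\|z_k\|_{L^4_xL^2_t}\lesssim2^{3k/4}\|z_k^e\|_{L^2_{x,t}}+\sum_{m>k-5}2^{-m(s+\frac14)}\|Q_mz\|_{Z^s}.
\]
This gives the first bound in \eqref{c2}, since $r>s-1$ and $s>-\frac14$. The other two follow from Bernstein's inequality and $i\partial_t=\cL-\frac12\Delta$.

If $|j-k|<5$, then $B(u_k,w_j)$ has spatial frequencies $O(2^k)$. By \eqref{Bsup} and \eqref{c2}, its norm in $C([-2,2];H^\ell)$ is $O(2^{k(\ell-2s-1/2)}c_jc_k)$. These terms are summable.

By symmetry, it remains to treat $B(u_k,w_{<k})$, where $w_{<k}=P_{\le k-5}w$ and $k\ge5$. This term has spatial frequencies of size $2^k$, so it suffices to bound it by $C2^{-k\ell}c_k$ in $C([-2,2];L^2)$. Write $u_k=u_k^e+\partial_tU$. Since $(1-\psi(\tau))/\tau$ is the Fourier transform of an integrable function, $U$ is the convolution in time of $u_k$ with a kernel of $L^1$ norm $O(4^{-k})$. An integration by parts in time gives, for $|t|\le2$,
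\begin{align*}
\|B(u_k,w_{<k})(t)\|_2&\lesssim\|u_k^e\|_{L^2_{x,t}}\|w_{<k}\|_{L^\infty_xL^2_t}+\|U\|_{L^\infty_tL^2_x}\|w_{<k}\|_{L^\infty_{x,t}}+\|U\|_{L^4_xL^2_t}\|\partial_tw_{<k}\|_{L^4_xL^2_t}\\
&\lesssim c_k\sum_{0\le j\le k}\Bigl(2^{-k(r+2)}2^{j(\frac12-s)}+2^{-k(s+2)}2^{j(\frac N2-s)}+2^{-k(s+\frac94)}2^{j(\frac74-s)}\Bigr).
\end{align*}
We estimate the three sums separately.
\begin{itemize}
\item The first is $O(2^{-k(r+2)})$ if $s>\frac12$, and $O(k2^{-k(2s+5/8)})$ if $s\le\frac12$.
\item The second is $O(2^{-k(s+2)})$ if $s>\frac N2$, and $O(2^{-k(2s+1/2)})$ if $s<\frac N2$. If $s=\frac N2$, it is $O(k2^{-k(s+2)})$, and in this case $\ell<s+2$ by the definition of $\cR_N$.
\item The third is $O(2^{-k(2s+1/2)})$ if $s<\frac74$, and $O(k2^{-k(s+9/4)})$ otherwise.
\end{itemize}
Since $\ell\le\min\{r+2,\,s+2,\,2s+\frac12\}$, each sum is $O(2^{-k\ell})$. \qed

\subsection{Proof of Theorem \ref{thm-local}}\label{ss-proof}

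\emph{Step 1: construction of $u$.} Let $(u_0,v_0)\in H^s\times H^\ell$ satisfy
\begin{equation}\label{small}
\|u_0\|_{H^{s'}}+\|v_0\|_{H^{\ell'}}<\varepsilon_0,
\end{equation}
where $\varepsilon_0=\varepsilon_0(s,\ell)$ is small. Consider the equation
\begin{equation}\label{fix}
u=\psi S(t)u_0+\cD\bigl(\psi e^{-\delta t}v_0u+\lambda\psi B(u,u)u\bigr).
\end{equation}
Choose $\eta\in(0,1]$ with $\eta\|u_0\|_{H^s}<\varepsilon_0$, and equip $\cX^s$ with the equivalent norm $\|u\|_{\cX^{s'}}+\eta\|u\|_{\cX^s}$. We apply Lemma \ref{l-lin} and Propositions \ref{p-pot} and \ref{p-cubic} at the levels $s$ and $s'$. They show that the right side of \eqref{fix} is the sum of a constant term of size $O(\varepsilon_0)$, a linear map of norm $O(\varepsilon_0)$, and a trilinear map of norm $O(1)$, uniformly in $\eta$. It is therefore a contraction on a ball of radius $C\varepsilon_0$.

The fixed point gives a solution of \eqref{SDd} on $[0,1]$. Inserting it in \eqref{fix} and absorbing the small terms, we find
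\begin{equation}\label{linbd}
\|u\|_{\cX^s}\lesssim\|u_0\|_{H^s}.
\end{equation}
As \eqref{fix} is a real polynomial equation, the analytic implicit function theorem shows that $u\in\cX^s$ depends analytically on the data.

\smallskip
\emph{Step 2: regularity of $v$.} Define $v$ by \eqref{SDd} for $|t|\le2$. By \eqref{Bsup} and dominated convergence, $B$ is bounded from $\cX^{-1/4}\times\cX^{-1/4}$ into $L^2_xL^\infty_{[-2,2]}\cap C([-2,2];L^2)$. This suffices if $\ell\le0$.

Let $\ell>0$. We show that $v\in C([-2,2];H^q)$ for $0<q\le\ell$, by induction in steps of $\frac18$. Put
\[
a=\min\bigl\{s,\max\{\tfrac18,q-\tfrac58\}\bigr\},\qquad r=\max\{a-\tfrac78,q-2\}.
\]
Then $(a,q)\in\cR_N$ and $r\le a\le s$. By \eqref{defD} and \eqref{fix}, $\cL u-\psi^3vu\in L^2_tH^s_x$. In view of Proposition \ref{p-quad} at $(a,q)$, we only need $\psi^3vu\in L^2_tH^r_x$.

If $q\le\frac34$, then $r\le-\frac34$, and $\psi^3vu\in L^{4/3}_xL^2_t\subset L^2_tH_x^{-3/4}$. If $q>\frac34$, we know that $v\in C([-2,2];H^{q-1/8})$. Moreover $r\le a\le q-\frac18$ and $r<a+(q-\frac18)-\frac32$, so \eqref{prod} applies. Hence $v\in C([-2,2];H^\ell)$. Each of the finitely many steps involves only bounded multilinear maps, so $v$ also depends analytically on the data.

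\smallskip
\emph{Step 3: large data and uniqueness.} We have
\begin{equation}\label{scal}
\|f^\rho\|_{H^a}^2=\rho^{4-N}\int(1+\rho^2|\xi|^2)^a|\widehat f(\xi)|^2\,d\xi\le\rho^{4-N+2\min\{a,0\}}\|f\|_{H^a}^2 .
\end{equation}
For $a\ge-\frac12$ the last exponent is positive, except when $(N,a)=(3,-\frac12)$. In that case it is zero, and $\|f^\rho\|_{H^a}\to0$ as $\rho\to0$ by dominated convergence, uniformly on compact sets. Thus the rescaled data satisfy \eqref{small} for small $\rho$. This gives a solution of \eqref{SD} on $[0,\rho^2]$, and the stated lower bound for the lifespan.

Let $u_1,u_2$ come from two solutions with the same data, and extend them to elements of $\cX^{-1/4}$. Since $\|u_j^\rho\|_{L^4_xL^2_t}=\rho^{1-N/4}\|u_j\|_{L^4_xL^2_t}$, we may assume after rescaling that they solve \eqref{SDd} on $[0,1]$, and that these norms and $\|v_0\|_{H^{-1/2}}$ are small. Let $z\in\cX^{-1/4}$ be any function equal to $u_1-u_2$ on $[0,1]$. On this interval,
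\[
u_1-u_2=\cD\Bigl(\psi e^{-\delta t}v_0z+\lambda\psi\bigl[B(u_1,u_1)z+B(z,u_1)u_2+B(u_2,z)u_2\bigr]\Bigr).
\]
By Lemma \ref{l-lin}, Proposition \ref{p-pot} and \eqref{cubic0}, $\|u_1-u_2\|_{\cX_1^{-1/4}}\le\frac12\|z\|_{\cX^{-1/4}}$. Taking the infimum over $z$ gives $u_1=u_2$ on $[0,1]$. The argument can be restarted at any time, so solutions are unique and there is a maximal one.

\smallskip
\emph{Step 4: persistence of regularity.} Let $T<T^*$, and suppose we know that $(u,v)\in C([0,T];H^{s'}\times H^{\ell'})$. By compactness, a single $\rho$ makes all the rescaled pairs $(u(t),v(t))$, $0\le t\le T$, satisfy \eqref{small}. We apply Steps 1 and 2 successively from the times $j\rho^2/2\le T$. The resulting solutions agree with $(u,v)$ by uniqueness, and their intervals overlap. This gives (ii). A partition of unity in time gives (i), and composing the finitely many solution maps gives (iii).

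Finally, iterating $(s,\ell)\mapsto(s',\ell')$ leads in finitely many steps to a pair with $s=-\frac14$ and $\ell\le0$. For such a pair, (ii) follows from the definition of a solution and \eqref{Bsup}. The theorem follows by induction. \qed

\begin{remark}
Suppose that $v_0\in L^2$ and that $u\in C([0,T];L^2)\cap L^2_TL^4_x$ satisfies \eqref{SDd}. Then $vu\in L^{4/3}_xL^2_T$, so $u\in\cX^0_T$ by Lemma \ref{l-lin}. In particular, the solutions of Theorem \ref{thm-COS} coincide with ours.
\end{remark}

\section{\textbf{Global well-posedness in the critical dimension}}\label{S-global}

In this section $N=2$. For $n\ge0$, let $M_n=\int_{|\xi|\le2^n}|\widehat{u_0}(\xi)|^2\,d\xi$.

\begin{theorem}\label{thm-global}
Let $(s,\ell)\in\cR_2$, $\lambda=\pm1$ and $(u_0,v_0)\in H^s(\R^2)\times H^\ell(\R^2)$.
\begin{enumerate}
\item[(a)] If $s\ge0$, then $T^*=\infty$.
\item[(b)] More generally, $T^*=\infty$ whenever $s>-\frac14$ and
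\begin{equation}\label{osgood}
\sum_{n\ge0}\frac1{1+M_n}=\infty .
\end{equation}
\item[(c)] If $s<0$, the data with $T^*=\infty$ form a dense $G_\delta$ subset of $H^s\times H^\ell$.
\end{enumerate}
\end{theorem}

Condition \eqref{osgood} is invariant under dilations and under multiplication by nonzero constants. It holds, for instance, for $u_0=|x|^{-1}e^{-|x|}$, which is not in $L^2$. We begin with a linear lemma.

\begin{lemma}\label{l-V}
There is $\varepsilon_1\in(0,1)$ with the following property. Let $0<T\le1$, and let $V=e^{-\delta t}\phi(x)+g(x,t)$, where $\phi$ and $g$ are real and $\|\phi\|_{H^{-1/2}}+\|g\|_{L^2_xL^\infty_T}\le\varepsilon_1$. Let $a\in\{-\frac14,0\}$, $y_0\in H^a$ and $F\in L^{4/3}_xL^2_T$. Then the problem $\cL y=Vy+F$, $y(0)=y_0$, has a unique solution in $\cX^a_T$, and
\[
\|y\|_{\cX^a_T}\lesssim\|y_0\|_{H^a}+\|F\|_{L^{4/3}_xL^2_T}.
\]
If $a=0$, then also $\|y(t)\|_2\le\|y_0\|_2+C\|F\|_{L^{4/3}_xL^2_T}$ for $0\le t\le T$.
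\end{lemma}

\begin{proof}
Extend $g$ and $F$ by zero. By Lemma \ref{l-lin}, Proposition \ref{p-pot} and \eqref{emb}, the map $y\mapsto\cD(\psi Vy)$ has norm at most $\frac12$ on $\cX^a$ and on $\cX_T^a$. This proves all but the last claim. For that claim it is enough, by linearity, to show that $\|y(t)\|_2$ is constant when $F=0$.

Let $\chi\in C_c^\infty(0,T)$ be real. Mollifying $y$ in $(x,t)$ and passing to the limit, we obtain
\[
-\int\chi'(t)\|y(t)\|_2^2\,dt=2\operatorname{Im}\lan\psi Vy,\chi y\ran_{Z^0_*,Z^0}.
\]
As a function of $\phi$, with $y$ fixed, the pairing is continuous on $H^{-1/2}$. For real Schwartz $\phi$ it equals $\iint\chi V|y|^2$, which is real. So the right side vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-global}]
Part (a) is a special case of (b). For (c), the set of data with $T^*>n$ is open by Theorem \ref{thm-local} (iii), and it contains all the data with $u_0\in L^2$ by (a), applied at $(0,-\frac12)$. It remains to prove (b).

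Suppose that $T^*<\infty$. Write $v=e^{-t}v_0+\lambda b$ with $b=B(u,u)$, and let
\[
t_n=\sup\bigl\{t<T^*:\ \|b(t')\|_2\le2^n\text{ for }0\le t'\le t\bigr\}.
\]
Fix an integer $p$ with $p(s+\frac14)\ge3$, and let $n$ be large. Let $z$ be the solution on $[0,T^*]$ of
\[
\cL z=e^{-t}v_0z,\qquad\widehat{z(0)}=\mathbf 1_{|\xi|>2^{pn}}\,\widehat{u_0}.
\]
It is obtained from \eqref{scal} and Lemma \ref{l-V} in a number of steps which is independent of $n$. Hence, with $A$ independent of $n$,
\begin{equation}\label{zbd}
\|z\|_{L^\infty_{T^*}H_x^{-1/4}}+\|z\|_{L^4_xL^2_{T^*}}\le A2^{-3n}.
\end{equation}
The difference $y=u-z$ satisfies
\[
\cL y=vy+\lambda bz,\qquad\|y(0)\|_2^2=M_{pn}.
\]

Put $\rho=\varepsilon_12^{-n}/(2e)$, and let $J=[t',t'']\subset[0,t_n)$ have length at most $\rho^2$. Since $e^tb$ is nonnegative and nondecreasing in $t$, we have $\|b\|_{L^2_xL^\infty_J}\le e2^n$. In dimension two, the map $f\mapsto f^\rho$ multiplies $L^2_x$ norms by $\rho$ and $L^4_xL^2_t$ norms by $\rho^{1/2}$. By this and \eqref{scal}, the potential $v$ satisfies the hypothesis of Lemma \ref{l-V} on $J$, after translation and rescaling, provided $n$ is large. If $y(t')\in L^2$, uniqueness for $a=-\frac14$ identifies $y$ with the solution given by the lemma for $a=0$. Undoing the scaling, we get
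\begin{align}
\sup_{t\in J}\|y(t)\|_2&\le\|y(t')\|_2+CA\rho^{-1/2}2^{-3n},\label{y1}\\
\|y\|_{L^4_xL^2_J}&\lesssim\rho^{1/2}\|y(t')\|_2+A2^{-3n}.\label{y2}
\end{align}
We iterate \eqref{y1} at most $1+T^*\rho^{-2}$ times. The accumulated error is $O(2^{-n/2})$, so for large $n$
\begin{equation}\label{y3}
\|y(t)\|_2\le M_{pn}^{1/2}+1,\qquad0\le t<t_n .
\end{equation}

If $t_n=T^*$, then \eqref{zbd} and \eqref{y3} show that $(u,v)$ is bounded in $H^{-1/4}\times H^{-1/2}$ on $[0,T^*)$. By Theorem \ref{thm-local} the solution would extend beyond $T^*$. Therefore $t_n<T^*$ and $\|b(t_n)\|_2=2^n$ for all large $n$.

By \eqref{zbd}, \eqref{y2} and \eqref{y3}, on each interval $J$ as above
\[
\|b(t'')\|_2-\|b(t')\|_2\le\|u\|_{L^4_xL^2_J}^2\lesssim\rho\,(1+M_{pn}).
\]
Summing between $t_{n-1}$ and $t_n$ gives $2^{n-1}\lesssim\rho\,(1+M_{pn})\bigl(1+\rho^{-2}(t_n-t_{n-1})\bigr)$. As $\rho\sim2^{-n}$, this means that
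\[
\frac1{1+M_{pn}}\lesssim4^{-n}+t_n-t_{n-1}.
\]
The right side is summable in $n$. Since $M_n$ is nondecreasing, this contradicts \eqref{osgood}.
\end{proof}

\section{\textbf{Optimality of the range}}\label{S-ill}

All the data in this section belong to $H^\infty\times H^\infty$, and their solutions exist on $[0,1]$. These solutions are smooth by Theorem \ref{thm-local}.

\begin{theorem}\label{thm-ill}
Let $N=2,3$, $(s,\ell)\in\R^2\setminus\cR_N$ and $0<T\le1$. The solution map, with values in $C([0,T];H^s\times H^\ell)$, is not uniformly continuous on any ball of $H^s\times H^\ell$ centered at the origin. More precisely:
\begin{enumerate}
\item[(a)] If $s<-\frac14$, it is discontinuous at the origin.
\item[(b)] If $-\frac14\le s\le\frac32$ and $\ell<-\frac12$, every such ball contains two sequences of data whose distance tends to zero, while the distance between their solutions does not.
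\item[(c)] In all other cases there is a sequence of data tending to zero whose solutions are unbounded.
\end{enumerate}
\end{theorem}

We show that the quadratic part of the solution dominates, in the spirit of \cite{BT}. The frequency boxes below are of the type used for the Zakharov system in \cite{BHHT}. Throughout, $\delta=1$ and $K\to\infty$.

\subsection{The conditions $s\ge-\frac14$, $\ell\le2s+\frac12$ and $\ell\ge-\frac12$}

Let $\|u_0\|_{H^{-1/4}}\lesssim\alpha$ and $\|v_0\|_{H^{-1/2}}\lesssim\beta$, with $\alpha$ and $\beta$ small. Then \eqref{fix}, \eqref{linbd} and the multilinear estimates give
\begin{equation}\label{expand}
\Bigl\|u-S(t)u_0+i\int_0^tS(t-t')\bigl(e^{-t'}v_0\,S(t')u_0\bigr)dt'\Bigr\|_{\cX_1^{-1/4}}\lesssim\alpha(\alpha^2+\beta^2).
\end{equation}
Fix $t=\min\{T,\frac14\}$. Write $\xi=(\xi_1,\xi')$ and put
\[
\Omega=\bigl\{\xi:\ \bigl||\xi_1|-K\bigr|\le K^{-1},\ |\xi'|\le1\bigr\},\qquad\widehat f=K^{1/2}\mathbf 1_\Omega .
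\]
Then $\|f\|_{H^a}\sim K^a$ for every $a$. For $\xi,\eta\in\Omega$ we have $\bigl||\xi|^2-|\eta|^2\bigr|\le5$, and therefore
\begin{equation}\label{cos}
\operatorname{Re}\,e^{\pm it'(|\xi|^2-|\eta|^2)/2}\ge\tfrac12\qquad(0\le t'\le t).
\end{equation}

First take $u_0=\alpha K^{1/4}f$ and $v_0=0$. Let $D=\{\zeta:|\zeta_1|\le K^{-1},\ |\zeta'|\le\frac12\}$ and $D'=D+(2K,0)$. Both sets have measure comparable to $K^{-1}$. By \eqref{cos}, the real part of the Fourier transform of $|S(t')f|^2$ at $\zeta\in D\cup D'$ is at least $cK|\Omega\cap(\Omega+\zeta)|\gtrsim1$. Hence the Fourier transform of $B(Su_0,Su_0)(t)$ has norm at least $ct\alpha^2$ in each of $L^2(D)$ and $L^2(D')$. By \eqref{expand} and \eqref{Bsup}, $\|v(t)-\lambda B(Su_0,Su_0)(t)\|_2\lesssim\alpha^4$. For small $\alpha$ we conclude that
\[
\|u_0\|_{H^s}\sim\alpha K^{s+1/4},\qquad\|v(t)\|_{H^\ell}\gtrsim t\alpha^2\max\{1,K^\ell\}.
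\]
Keeping $\alpha$ fixed proves (a). Taking $\alpha=K^{-s-1/4}/\log K$ proves (c) when $s\ge-\frac14$ and $\ell>2s+\frac12$.

For (b), let $\Omega'=\{\xi:||\xi_1|-2K|\le2K^{-1},\ |\xi'|\le2\}$ and $\widehat\phi=K\mathbf 1_{\Omega'}$. Then $\phi$ is real and $\|\phi\|_{H^a}\sim K^{a+1/2}$. Consider the data
\[
(\beta K^{-s}f,\ 0)\qquad\text{and}\qquad(\beta K^{-s}f,\ \beta\phi).
\]
They have norm $O(\beta)$ in $H^s\times H^\ell$, and their distance tends to zero. If $\xi$ and $\eta$ lie in opposite components of $\Omega$, then $\xi-\eta\in\Omega'$. By \eqref{cos}, the Fourier transform of $S(-t')(\phi\,S(t')f)$ thus has real part at least $cK^{1/2}$ on $\Omega$. We apply \eqref{expand} to both solutions, with $\alpha=\beta K^{-s-1/4}\le\beta$, and keep only the frequencies in $\Omega$. The $H^s$ distance between their first components at time $t$ is then at least $ct\beta^2-C\beta^3$. This proves (b), on taking $\beta$ small.

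\subsection{The condition $|s-\ell|\le2$ and the two corners}

In the remaining cases, either $s>\frac32$ and $|s-\ell|>2$, or $N=3$, $s=\frac32$ and $|s-\ell|=2$. Let $\alpha$ be small. Take real Schwartz functions $g$ and $h$ with compactly supported Fourier transforms, such that $\|g\|_{H^s}\le\alpha$, $\|h\|_2=1$ and
\[
\Gamma:=\int gh^2\,dx>0 .
\]
At the two corners we also require $\Gamma>\alpha^{-2}$. This is possible because $H^{3/2}(\R^3)\not\subset L^\infty$: choose $g$ with $g(0)>\alpha^{-2}$, and then concentrate $h$ at the origin by a dilation.

Put $h_K=e^{iKx_1}h$ and $t_K=2\pi K^{-2}$. Then $\|h_K\|_{H^a}=K^a(1+o(1))$ and, uniformly for $0\le t\le t_K$,
\begin{equation}\label{packet}
S(t)h_K=e^{-iK^2t/2}e^{iKx_1}\bigl(h+o(1)\bigr),\qquad\Bigl|\int_0^{t_K}e^{\pm iK^2t/2}\,dt\Bigr|=4K^{-2}.
\end{equation}
Here $o(1)$ tends to zero in the Schwartz class and has its Fourier support in that of $h$.

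\smallskip
\noindent\textbf{Case 1: $\boldsymbol{\ell\ge s+2}$.} Take $u_0=g+\alpha K^{-s}h_K$ and $v_0=0$. By \eqref{linbd}, $u$ is bounded in $C([0,1];H^s)$ uniformly in $K$. By \eqref{prod3}, $\|v(t)u(t)\|_{H^{s-3/2}}\lesssim t$. For $t\le t_K$, Duhamel's formula and \eqref{prod3} then give
\[
\|u(t)-S(t)u_0\|_{H^{s-3/2}}\lesssim K^{-4},\qquad\bigl\||u(t)|^2-|S(t)u_0|^2\bigr\|_{H^{s-9/4}}\lesssim K^{-4}.
\]
For large $K$, the only term of $|S(t)u_0|^2$ which is not orthogonal to $h_K$ is $\alpha K^{-s}S(t)h_K\,\overline{S(t)g}$. Hence
\[
\lan|u(t)|^2,h_K\ran=\alpha K^{-s}\bigl(e^{-iK^2t/2}\,\Gamma+o(1)\bigr).
\]
Integrating in time and using \eqref{packet}, we obtain
\begin{equation}\label{infl1}
\|v(t_K)\|_{H^\ell}\ge4\alpha K^{\ell-s-2}\bigl(\Gamma+o(1)\bigr).
\end{equation}

\smallskip
\noindent\textbf{Case 2: $\boldsymbol{\ell\le s-2}$.} Let $q=\max\{\ell,-\frac12\}$. Then $q\le s-2$, with equality only at the corner. Take $u_0=g$ and $v_0=\alpha K^{-q}\operatorname{Re}h_K$. Since $(q+\frac74,q)\in\cR_N$, \eqref{linbd} shows that $u$ is bounded in $C([0,1];H^{q+7/4})$ uniformly in $K$. By \eqref{prod3}, $B(u,u)u$ is bounded in $H^{q+1/4}$. By the equation and \eqref{prod}, $u_t$ is bounded in $H^{-1}$, so interpolation gives $\|u(t)-g\|_2\lesssim t^{1/2}$. It follows that, for $t\le t_K$,
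\[
\lan v(t)u(t),S(t)h_K\ran=\alpha K^{-q}\bigl(\tfrac12e^{iK^2t/2}\,\Gamma+o(1)\bigr).
\]
The left side equals $i\frac d{dt}\lan u(t),S(t)h_K\ran$, and $\lan g,h_K\ran=0$ for large $K$. By \eqref{packet},
\begin{equation}\label{infl2}
\|u(t_K)\|_{H^s}\ge2\alpha K^{s-q-2}\bigl(\Gamma+o(1)\bigr).
\end{equation}

\smallskip
In both cases the data have norm at most $3\alpha$ in $H^s\times H^\ell$ for large $K$. The right side of \eqref{infl1} or \eqref{infl2} eventually exceeds $1/\alpha$, either because the power of $K$ is positive or, at the corners, because $\Gamma>\alpha^{-2}$. Letting $\alpha\to0$ completes the proof of Theorem \ref{thm-ill}. \qed

\section{Concluding Remarks}

\subsection{Data of infinite mass $\boldsymbol{(N=2)}$}
We have not been able to decide whether every solution is global when $-\frac14\le s<0$. In Section \ref{S-global}, the lower bound for the time that $\|b\|_2$ needs to double is inversely proportional to the mass involved. When \eqref{osgood} fails, these bounds are summable and the argument gives no conclusion.

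\subsection{Global existence for $\boldsymbol{N=3}$}
We make no global claim in three dimensions. Theorem \ref{thm-local} does show that the lifespan of a solution is the same in every space $H^s\times H^\ell$, $(s,\ell)\in\cR_3$, which contains its data.

\subsection{The meaning of optimality}
The range $\cR_N$ is optimal for the notion of well-posedness used in Theorem \ref{thm-COS}. Outside the half-strip $-\frac14\le s\le\frac32$, $\ell<-\frac12$, it is also optimal for mere continuity of the flow. Inside this half-strip we have excluded only uniform continuity.

\subsection{Comparison with the earlier results}
The table lists the indices $(s,\ell)$ of local (l.w.p.) and global (g.w.p.) well-posedness for data of arbitrary size.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|}
\hline
$N$ & \textbf{Earlier results} \cite{CG,COS} & \textbf{This paper}\\
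\hline\hline
2 & l.w.p.\ in the region \eqref{old} & l.w.p.\ if and only if $(s,\ell)\in\cR_2$\\
\cline{2-3}
  & g.w.p.\ at $(0,0)$, $(1,0)$, $(1,1)$ & for $s\ge0$: g.w.p.\ if and only if $(s,\ell)\in\cR_2$\\
\hline
3 & l.w.p.\ in the region \eqref{old} & l.w.p.\ if and only if $(s,\ell)\in\cR_3$\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BHHT} I. Bejenaru, S. Herr, J. Holmer and D. Tataru, \emph{On the 2D Zakharov system with $L^2$ Schr\"odinger data}, Nonlinearity 22 (2009), 1063--1089.

\bibitem{BT} I. Bejenaru and T. Tao, \emph{Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation}, J. Funct. Anal. 233 (2006), 228--259.

\bibitem{BCP} A. Benedek, A. P. Calder\'on and R. Panzone, \emph{Convolution operators on Banach space valued functions}, Proc. Nat. Acad. Sci. USA 48 (1962), 356--365.

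\bibitem{B1} B. Bid\'egaray, \emph{On the Cauchy problem for some systems occurring in nonlinear optics}, Adv. Differential Equations 3 (1998), 473--496.

\bibitem{B2} B. Bid\'egaray, \emph{The Cauchy problem for Schr\"odinger-Debye equations}, Math. Models Methods Appl. Sci. 10 (2000), 307--315.

\bibitem{Bo} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. (1998), 253--283.

\bibitem{CHN} T. Candy, S. Herr and K. Nakanishi, \emph{The Zakharov system in dimension $d\ge4$}, arXiv:1912.05820.

\bibitem{CG} X. Carvajal and P. Gamboa, \emph{Global well-posedness for the critical Schr\"odinger-Debye system}, Dyn. Partial Differ. Equ. 11 (2014), 251--268.

\bibitem{CHT} J. Colliander, J. Holmer and N. Tzirakis, \emph{Low regularity global well-posedness for the Zakharov and Klein-Gordon-Schr\"odinger systems}, Trans. Amer. Math. Soc. 360 (2008), 4619--4638.

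\bibitem{CF} A. J. Corcho and L. C. F. Ferreira, \emph{Global existence for Schr\"odinger-Debye system for initial data with infinite $L^2$-norm}, Quart. Appl. Math. 73 (2015), 253--264.

\bibitem{CL} A. J. Corcho and F. Linares, \emph{Well-posedness for the Schr\"odinger-Debye equation}, Contemp. Math. 362 (2004), 113--131.

\bibitem{CM} A. J. Corcho and C. Matheus, \emph{Sharp bilinear estimates and well-posedness for the 1-D Schr\"odinger-Debye system}, Differential Integral Equations 22 (2009), 357--391.

\bibitem{COS} A. J. Corcho, F. Oliveira and J. D. Silva, \emph{Local and global well-posedness for the critical Schr\"odinger-Debye system}, Proc. Amer. Math. Soc. 141 (2013), 3485--3499; section numbers refer to the preprint arXiv:1102.2874.

\bibitem{CS} A. J. Corcho and J. D. Silva, \emph{On the unboundedness of higher regularity Sobolev norms of solutions for the critical Schr\"odinger-Debye system with vanishing relaxation delay}, arXiv:1510.02434.

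\bibitem{CO} S. Correia and F. Oliveira, \emph{Scattering theory for the Schr\"odinger-Debye system}, arXiv:1709.03847.

\bibitem{Fr} R. L. Frank, \emph{Eigenvalue bounds for Schr\"odinger operators with complex potentials}, Bull. Lond. Math. Soc. 43 (2011), 745--750.

\bibitem{IS} A. D. Ionescu and W. Schlag, \emph{Agmon-Kato-Kuroda theorems for a large class of perturbations}, Duke Math. J. 131 (2006), 397--440.

\bibitem{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. 55 (1987), 329--347.

\bibitem{RV} A. Ruiz and L. Vega, \emph{Local regularity of solutions to wave equations with time-dependent potentials}, Duke Math. J. 76 (1994), 913--940.

\end{thebibliography}

\end{document}
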